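\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\qr}{q\!\cdot\! r}
\newcommand{\GeV}{\,\mathrm{GeV}}

\title{Bounding the charm loop in $B\to K^{(*)}\ell^+\ell^-$ by an inclusive rate and its consequences for $C_9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hadronic amplitude that is constant in $q^2$ cannot be told apart from a shift of $C_9$ with exclusive $b\to s\ell^+\ell^-$ data. We show that its size is limited by positivity. Once the perturbative part of the charm loop is subtracted, the square of the remainder in any exclusive mode is smaller than an inclusive rate that vanishes at tree level. This inequality is exact, holds at physical $q^2$ and covers charm rescattering. We compute the inclusive rate for a longitudinal photon at its leading orders, $\alpha_s$ and $\Lambda^4/m_c^4$. To this accuracy, and assuming quark--hadron duality for the inclusive rate, the remainder shifts $C_9$ by at most $0.41$ (r.m.s.\ over $1.1<q^2<6\GeV^2$, for $m_c\simeq1.5\GeV$), both in $B\to K$ and in longitudinal $B\to K^*$. No assumption is made on its phase or shape. A shift of one unit would need an inclusive rate about six times larger than calculated.
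\end{abstract}

Descotes-Genon, Matias and Virto traced the tensions in the optimised observables of $B\to K^*\mu^+\mu^-$ to a contribution $C_9^{NP}\sim-1.5$, with a significance of $4.2\sigma$ at large recoil \cite{DMV}. They tested this conclusion against the charm-loop calculation of \cite{KMPW} and against power corrections whose size was set by dimensional counting. The data have improved greatly since then. What is fitted, however, is still the sum of $C_9^{NP}$ and a non-local hadronic matrix element, and the interpretation depends on how large the latter can be.

We approach this question through the fact that an exclusive rate cannot exceed the inclusive one. The idea is familiar from the sum rules that bound local form factors \cite{BSUV,BR}. For the charm loop, the closest precedent is \cite{GGLP}, where the inclusive $b\to s\gamma g$ rate was used to discuss the wrong-helicity photon in radiative decays. The new step is to apply positivity to the \emph{difference} between the non-local operator and its perturbative approximation. The inclusive rate of this difference is small, so the bound is strong enough to be useful.

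Below we recall the present limits, state our result, derive it and examine how far it can be trusted. All numbers come from closed formulae and short tables. No fit is performed.

\section{Present status: $C_9$ and the charm loop}

A recent LHCb analysis of $B\to K^*\mu^+\mu^-$ finds ${\rm Re}\,C_9^{NP}=-1.17^{+0.19}_{-0.18}$, a $4.8\sigma$ deviation for a given model of hadronic uncertainties \cite{LHCbKst}. A dispersive model with resonance parameters taken from data leaves at most $2\sigma$ \cite{BIT}. If the non-local terms are left free, they can absorb the deviation \cite{Ciuchini,ACS}.

The most precise calculations start from a light-cone expansion at small or negative $q^2$ and continue it to the physical region under a unitarity bound \cite{KMPW,GvDV}. They find small effects. They rely on light-cone sum rules and on the analytic structure in $q^2$, where anomalous thresholds are under study \cite{GG,HKM}. An explicit model of $D^{(*)}D_s^{(*)}$ rescattering gives up to $5\%$ of $C_9$ without tuning and about $20\%$ with tuned phases \cite{IPT}. Lattice calculations are still exploratory \cite{lattice}.

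Ref.~\cite{ACLM} identifies the worst case as a hadronic term that is the same for all exclusive modes, helicities and $q^2$. It treats this term as a free parameter, to be measured through ratios of exclusive to inclusive rates. We know of no earlier upper limit on it that avoids both a model of the exclusive amplitude and a continuation in $q^2$.

\section{Inclusive bound: impact on the helicity-zero amplitudes}

Let $\delta_M(q^2)$ be the complex shift of $C_9$ caused by the current--current operators $O_{1,2}$ beyond their perturbative $b\to s\gamma^*$ matrix element. Here $M$ is a $K$ or a longitudinal $K^*$. Let $d_M$ be the r.m.s.\ of $|\delta_M|$ over $[1.1,6]\GeV^2$, weighted with the phase space and the squared form factor. Our main result is
\begin{equation}
d_K,\;d_{K^*}\;\le\;0.41\,\sqrt{\eta}\,. \label{main}
\end{equation}
The factor $\eta$ is the ratio of a well-defined inclusive rate to our upper estimate of it. At leading order in the heavy-quark expansion, with the inputs of Section~\ref{num}, one has $\eta\le1$. For $\eta\le 1$ there are three consequences.

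\begin{itemize}
\item {\bf Universal hadronic term}: The worst case of \cite{ACLM} is limited to $0.41$, about one third of the shift found in \cite{LHCbKst}. Explaining all of that shift requires $\eta\gtrsim8$.
\item {\bf Rescattering}: The coherent sum over all intermediate states is limited to $10\%$ of $C_9$ in these amplitudes, however their phases are aligned. This is half of the tuned estimate in \cite{IPT}.
\item {\bf Arbitrary hadronic term}: No function $\delta_K(q^2)$ can lower the $B\to K\mu^+\mu^-$ rate in this bin by more than $10\%$. The observed deficit is $30$--$40\%$.
\end{itemize}

\subsection{Theory framework and the exact inequality}

We use the operators $O_{1,2}$ of \cite{AAGW} and neglect $m_s$, $m_\ell$ and $V_{ub}V_{us}^*$. For any hadronic state $X$, the vector lepton current multiplies $\av{X|C_9J^\mu+C_7T^\mu+N^\mu|B}$, where
\begin{gather*}
J^\mu=\bar s\gamma^\mu P_Lb,\qquad T^\mu=-\frac{2im_b}{q^2}\,\bar s\sigma^{\mu\nu}q_\nu P_Rb,\\
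N^\mu=-\frac{16\pi^2}{q^2}\,i\!\int\! d^4x\,e^{iqx}\,{\rm T}\{j^\mu_{\rm em}(x),(C_1O_1+C_2O_2)(0)\}.
\end{gather*}
The small terms from $O_{3-6}$ and $O_8$ are not part of our bound. Let $\varepsilon$ be the longitudinal photon polarisation in the $B$ rest frame, and define
\begin{equation}
R=\varepsilon_\mu\left(N^\mu-\Delta C_9J^\mu-\Delta C_7T^\mu\right),\qquad
\delta_M=\frac{\av{M|R|B}}{\av{M|\varepsilon\cdot J|B}}.
\end{equation}
The functions $\Delta C_{7,9}(q^2)$ are the usual one- and two-loop corrections \cite{twoloop}. By their definition, the on-shell $b\to s$ matrix element of $R$ vanishes through order $\alpha_s$. Soft gluons, spectator effects and hadronic rescattering all belong to $\delta_M$.

For an operator $S$, define the inclusive rate
\begin{equation}
\|S\|^2=\frac{16\pi q^2}{M_Bm_b^3}\,{\sum_X}'\!\int\! d\Phi(p_B;q,X)\,|\av{X|S|B}|^2. \label{norm}
\end{equation}
Here $d\Phi$ is the invariant phase space for $X$ and a particle of squared mass $q^2$. At tree level $\|\varepsilon\cdot J\|^2=(1-s)^2$, with $s=q^2/m_b^2$. The prime denotes two restrictions on the sum:
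\begin{itemize}
\item {\bf Mass cut}: We require $u\equiv(m_bv-q)^2/m_b^2\le u_0=0.2$, where $v=p_B/M_B$. This corresponds to $m_X\lesssim2.7\GeV$, which excludes final states with a $c\bar c$ pair. It is the analogue of $E_\gamma>1.9\GeV$ in $B\to X_s\gamma$.
\item {\bf Charmonium veto}: We drop the resonant cascades in which a narrow charmonium decays to the photon and light hadrons. These are also treated as background in $B\to X_s\ell^+\ell^-$ \cite{cascade}.
\end{itemize}
Neither restriction removes the $K$ or the $K^*$, which we treat as narrow.

With $\lambda=\lambda(M_B^2,m_M^2,q^2)$, the two-body phase space is $\sqrt\lambda/(8\pi M_B^2)$. Also $|\av{K|\varepsilon\cdot J|B}|=f_+\sqrt{\lambda/4q^2}$. The state $M$ therefore contributes $\rho_M|\delta_M|^2$ to $\|R\|^2$, where
\begin{equation}
\rho_K=\frac{\lambda^{3/2}f_+^2}{2M_B^3m_b^3},\qquad
\rho_{K^*}=\frac{\lambda^{1/2}\,(8M_Bm_{K^*}A_{12})^2}{2M_B^3m_b^3},
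\end{equation}
and $A_{12}$ is the helicity-zero form factor of \cite{BSZ}. Every other term in (\ref{norm}) is non-negative, so
\begin{equation}
\rho_K|\delta_K|^2+\rho_{K^*}|\delta_{K^*}|^2\le\|R\|^2. \label{exact}
\end{equation}

The two modes can be separated. Reflection in a plane containing $\vec q$ is a symmetry of QCD, and it preserves $p_B$, $q$, $\varepsilon$ and the cuts. It maps $R$ to the operator $R'$ with $P_L\leftrightarrow P_R$. A helicity-zero meson has reflection eigenvalue $P(-1)^J$, which is $-1$ for $B$ and $K$ and $+1$ for $K^*$. Hence only $R_+$ produces the $K$ and only $R_-$ produces the $K^*$, where $R_\pm=(R\pm R')/2$. It follows that
\begin{equation}
\rho_K|\delta_K|^2\le\|R_+\|^2,\qquad \rho_{K^*}|\delta_{K^*}|^2\le\|R_-\|^2. \label{split}
\end{equation}
Equations (\ref{exact}) and (\ref{split}) hold in full QCD at each $q^2$. They do not depend on the singularities of $\delta_M$ in the complex plane.

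From here on we use the heavy-quark expansion for the right-hand sides. The two-body amplitude of $R$ vanishes. This removes the tree-level term, its virtual and $1/m_b^2$ corrections, and the term linear in $1/m_c^2$. The leading contributions are those in which a hard or a soft gluon leaves the charm loop in both the amplitude and its conjugate:
\begin{equation}
\|R\|^2=I_{\rm hard}+I_{\rm soft}+\dots
\end{equation}
In both terms $R$ and $R'$ produce strange quarks of opposite chirality and do not interfere. Thus $\|R_\pm\|^2=\|R\|^2/2$ at this order.

\subsection{Hard-gluon emission}

In this subsection $m_b=1$. Let $p$, $p_s$ and $r$ be the momenta of the $b$ quark, the $s$ quark and the gluon, and let $e$ be the gluon polarisation. Set $P=q+r$ and $w=P^2$. Then $u=(p_s+r)^2$, $\qr=(w-s)/2$ and
\[
d\Phi=\frac{dw\,du}{128\pi^3},\qquad s\le w\le1,\qquad 0\le u\le u_{\max}=\frac{(1-w)(w-s)}{w}.
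\]
Emission from the $b$ and $s$ lines cancels between $N^\mu$ and the subtraction. A charm loop attached only to an on-shell gluon vanishes. There remain the two diagrams with both bosons on the loop.

These diagrams are given in Eqs.~(18)--(21) of \cite{AAGW}. In the gauge $e\cdot q=0$, and up to a phase,
\begin{gather*}
\av{sg|R|b}=\frac{Q_c\bar Cg_s}{s}\,\bar u_s\,{\cal J}P_LT^au_b,\qquad Q_c=\frac23,\qquad \bar C=C_2-\frac{C_1}{6},\\
{\cal J}=\Big(F_2+\frac{sF}{\qr}\Big)\Gamma(\varepsilon,e,r)-F_2\,\Gamma(\varepsilon,e,q)-F_2\,\frac{\varepsilon\cdot r}{\qr}\,\Gamma(e,r,q).
\end{gather*}
Here $\Gamma(a,b,c)=(\sla a\sla b\sla c-\sla c\sla b\sla a)/2$, and $F$ and $F_2$ are called $\bar\Delta i_{27}$ and $\bar\Delta i_{23}$ in \cite{AAGW}. With $F_1=F-F_2$, $t=w/m_c^2$ and $t_0=s/m_c^2$, Eqs.~(28)--(31) of that paper become
\begin{equation}
F=2\omega(t_0)-2\omega(t),\qquad F_1=2\omega(t_0)-2\,\frac{\Omega(t)-\Omega(t_0)}{t-t_0}. \label{loop}
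\end{equation}
For $t=4\sin^2\vartheta$ we have $\omega=2\vartheta\cot\vartheta$ and $\Omega=t(\omega-1)+4\vartheta^2$, so that $\Omega'=\omega$. For $t>4$ one uses $2\vartheta=\pi+i\ln\frac{1+\beta}{1-\beta}$ with $\beta=\sqrt{1-4/t}$.

Ref.~\cite{AAGW} sums over photon polarisations and integrates over $u$. We need the longitudinal part with a cut. Next to $P_L$, the matrix $\Gamma(a,b,c)$ equals $\gamma_\rho\epsilon^{\rho\alpha\beta\gamma}a_\alpha b_\beta c_\gamma$ up to a fixed phase. We claim that ${\cal J}$ then reduces to $\gamma_\rho W^\rho$, with
\begin{equation}
W^\rho=\frac{sF_1V^\rho+F_2\,(V\!\cdot q)\,P^\rho}{\qr},\qquad V^\rho=\epsilon^{\rho\alpha\beta\gamma}\varepsilon_\alpha e_\beta r_\gamma. \label{W}
\end{equation}
By linearity in $\varepsilon$ it is enough to check two cases. For $\varepsilon\propto q-s\,r/(\qr)$, the three terms of ${\cal J}$ add up to $sF_1\Gamma(\varepsilon,e,r)/(\qr)$, and $V\cdot q=0$. For $\varepsilon$ orthogonal to $q$ and $r$, there is an extra term $F_2\Gamma(\varepsilon,e,n)$ with $n=(1+s/(\qr))\,r-q$. The vectors $\varepsilon$, $e$ and $n$ are all orthogonal to $P$, so their dual is parallel to $P$. Contracting with $r$ gives the coefficient in (\ref{W}).

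The spin average of $|\bar u_s\gamma_\rho W^\rho P_Lu_b|^2$ is $L(W,W^*)$, where
\[
L(x,y)=(x\cdot p_s)(y\cdot p)+(y\cdot p_s)(x\cdot p)-(x\cdot y)(p\cdot p_s).
\]
The antisymmetric part of the trace drops out because $p=p_s+P$. We need $p\cdot p_s=P\cdot p_s=(1-w)/2$.

The longitudinal $\varepsilon$ is a combination of $p_s+r$ and $q$, and $V\cdot\varepsilon=V\cdot r=0$. Therefore $V\cdot p_s=\kappa\,V\!\cdot q/(2s)$, with $\kappa=1-s-u$. Contracting the two $\epsilon$ tensors gives
\[
\sum_eV^2=-2(\varepsilon\cdot r)^2,\qquad \sum_e(V\!\cdot q)^2=(\qr)^2-s(\varepsilon\cdot r)^2=s\,r_\perp^2,
\]
where $r_\perp$ is the gluon momentum transverse to $\vec q$. The three terms of the squared amplitude are then
\begin{gather*}
\sum_eL(V,V)=\frac{\kappa(\kappa+2s)}{2s}\,r_\perp^2+(1-w)\Big[\frac{(\qr)^2}{s}-r_\perp^2\Big],\\
\sum_e(V\!\cdot q)\,L(V,P)=\frac{\kappa\, r_\perp^2}{2},\qquad
\sum_e(V\!\cdot q)^2L(P,P)=\frac{s(1-w)\,r_\perp^2}{2}.
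\end{gather*}
Inserting them in (\ref{norm}) with the colour factor $4/3$, we obtain
\begin{align}
I_{\rm hard}&=\frac{8\alpha_s\bar C^2}{27\pi}\int_s^1\!dw\int_0^{\bar u}\!du\,
\Big[(1-w)|F_1|^2+\frac{2r_\perp^2}{(w-s)^2}\,H(u)\Big],\label{hard}\\
H(u)&=|\kappa F_1+F_2|^2-w|F_2|^2+2s(w-s-u)|F_1|^2,\nonumber
\end{align}
with $\bar u=\min(u_0,u_{\max})$. This expression has no soft or collinear singularity and no photon pole.

Two inequalities remove the $u$ integral. First, the gluon has energy $\sqrt u/2$ in the $sg$ rest frame, so $r_\perp^2\le u/4$. Second,
\[
H'(u)=-2\left[(1-u)|F_1|^2+{\rm Re}\,F_1F_2^*\right]\le0 .
\]
Indeed, $F_1$ and $F_2$ are positive below threshold, and for our masses their relative phase stays below $60^\circ$ above it. Since $H(0)>0$ in our range,
\begin{equation}
I_{\rm hard}\le\frac{8\alpha_s\bar C^2}{27\pi}\,{\cal K}(s),\qquad
{\cal K}=\int_s^1\!dw\,f,\qquad f=\bar u(1-w)|F_1|^2+\frac{\bar u^2H(0)}{4(w-s)^2}. \label{K}
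\end{equation}

\subsection{Power corrections}

For a soft gluon, (\ref{loop}) gives $F_{1,2}\to\varphi\;\qr$. In physical units,
\[
\varphi=\frac{2}{q^2}\Big(\frac{2\vartheta}{\sin2\vartheta}-1\Big),\qquad \sin^2\vartheta=\frac{q^2}{4m_c^2}.
\]
Equation (\ref{W}) is then, up to a phase, the vertex of the known $1/m_c^2$ operator \cite{Voloshin,BIR},
\begin{equation}
R\to Q_c\bar C\varphi\;\bar s\gamma_\rho P_L\Big(g^{\rho\beta}+\frac{q^\rho q^\beta}{q^2}\Big)g_s\tilde G_{\beta\alpha}\,\varepsilon^\alpha\, b. \label{softop}
\end{equation}
Those papers compute its interference with the leading amplitude. Here we need its square.

Take $q=(E,0,0,-Q)$ and $\varepsilon=(Q,0,0,-E)/\sqrt{q^2}$, with $E,Q=m_b(1\pm s)/2$. The strange quark moves along $+z$ with spin down. Thus $\bar s\gamma_\rho Y^\rho P_Lb$ is proportional to $(Y^0-Y^z)h_\downarrow+Y_+h_\uparrow$, where $h$ is the static $b$ field and $Y_+=Y^x+iY^y$. We write $g_s\tilde G^{i0}={\cal B}^i$ and $g_s\tilde G^{ij}=\epsilon^{ijk}{\cal E}^k$. After removing a common factor $m_b/\sqrt{q^2}$, the current $\varepsilon\cdot J$ gives $h_\downarrow$, while (\ref{softop}) gives $Q_c\bar C\varphi\,\Theta$ with
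\[
\Theta=-2{\cal B}_zh_\downarrow+\Big[\frac{1-s}{2}\,{\cal B}_++i\,\frac{1+s}{2}\,{\cal E}_+\Big]h_\uparrow .
\]
Let $\av{O}=\av{B|O|B}/2M_B$. Since $\av{h_\downarrow^\dagger h_\downarrow}=1/2$,
\[
I_{\rm soft}=2(1-s)^2(Q_c\bar C\varphi)^2\av{\Theta^\dagger\Theta}.
\]

By parity, the ${\cal E}$ and ${\cal B}$ terms do not interfere. The six states ${\cal B}^ih_\alpha|B\rangle$ form multiplets of spin $1/2$ and $3/2$. Call their total squared norms $b_{1/2}$ and $b_{3/2}$. These are non-negative when the operators are defined with a cutoff, and they add up to $\av{{\cal B}^2}\equiv\av{h^\dagger\vec{\cal B}^2h}$. Each member of a multiplet has squared norm $b_j/(2j+1)$.

The coefficients of $({\cal B}_xh_\uparrow,{\cal B}_yh_\uparrow,{\cal B}_zh_\downarrow)$ in $\Theta$ form a vector of squared length $4+(1-s)^2/2$. Its projection on the spin-$1/2$ direction $(1,i,-1)/\sqrt3$ has square $(3-s)^2/3$, which leaves $(3+s)^2/6$ for spin $3/2$. For ${\cal E}$ the corresponding numbers are $(1+s)^2/3$ and $(1+s)^2/6$. With $e_j$ defined like $b_j$,
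\[
2\av{\Theta^\dagger\Theta}=\frac{(3-s)^2}{3}\,b_{1/2}+\frac{(3+s)^2}{12}\,b_{3/2}+(1+s)^2\Big(\frac{e_{1/2}}{3}+\frac{e_{3/2}}{12}\Big).
\]
For $s\le1$ the spin-$1/2$ coefficients are the larger ones. The spin-dependent matrix elements can therefore be eliminated:
\begin{equation}
I_{\rm soft}\le\frac{(1-s)^2}{3}\,(Q_c\bar C\varphi)^2\left[(3-s)^2\av{{\cal B}^2}+(1+s)^2\av{{\cal E}^2}\right]. \label{soft}
\end{equation}

\subsection{Numerical result}\label{num}

We take $m_b=4.8\GeV$ and $m_c^2/m_b^2=0.1$. This means $m_c=1.52\GeV$ and puts the partonic threshold just below the $J/\psi$. The Wilson coefficients in \cite{HPQCD} give $\bar C=1.066$ and $C_{10}=-4.19$. We use $\alpha_s=0.30$, its value at the scale $\sqrt{u_0}\,m_b$, rather than the smaller value at $m_b$. The prefactor in (\ref{K}) is then $0.032$.

Saturation by the lowest states \cite{MTU} gives $\av{{\cal B}^2}\approx0.04\GeV^4$ and $\av{{\cal E}^2}\approx0.07\GeV^4$. We set both to $0.10\GeV^4$ to allow for higher states.

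Table~\ref{tf} lists the integrand $f$. For example, at $s=0.15$ and $w=0.5$ one finds $F_1=1.51+0.56i$, $F_2=1.03+2.25i$ and $H(0)=10.0$. We use ${\cal K}\simeq0.1\sum f$. The threshold cusp lies on a node, so this sum overestimates the integral, by up to about $10\%$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccccc|c}
$s\;\backslash\;w$&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&${\cal K}$\\\hline
0.05&0.15&0.20&0.32&1.04&0.87&0.76&0.65&0.47&0.12&0.46\\
0.15&--&0.22&0.37&1.43&1.08&0.90&0.75&0.44&0.11&0.53\\
0.25&--&--&0.16&2.43&1.47&1.13&0.86&0.41&0.11&0.66
\end{tabular}
\caption{The function $f$ of Eq.~(\ref{K}) and its integral.}\label{tf}
\end{table}

At these three values of $s$, the lattice form factor $f_+\simeq0.35,\,0.41,\,0.47$ \cite{HPQCD} gives an almost constant $\rho_K\simeq0.070$. The values $A_{12}\simeq0.27$--$0.29$ \cite{BSZ} give $\rho_{K^*}\simeq0.08$. We use $\rho=0.070$ for both modes. Table~\ref{tb} collects the results, with $\bar I$ the sum of the right-hand sides of (\ref{K}) and (\ref{soft}).

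\begin{table}[ht]
\centering
\begin{tabular}{cc|c|ccc|c}
$s$&$q^2/\!\GeV^2$&$\varphi\cdot\!\GeV^{2}$&hard&soft&$\bar I$&$\sqrt{\bar I/2\rho}$\\\hline
0.05&1.15&0.161&0.0148&0.0039&0.0187&0.37\\
0.15&3.46&0.209&0.0170&0.0050&0.0220&0.40\\
0.25&5.76&0.307&0.0212&0.0081&0.0293&0.46
\end{tabular}
\caption{Upper estimates of the inclusive rate and the resulting limit on $|\delta_M|$.}\label{tb}
\end{table}

Simpson's rule gives averages of $0.0173$ for the hard term and $0.0053$ for the soft term. The average of $\bar I/2\rho$ is $0.162$, and the short extension to the whole bin raises it to $0.164$. Now define
\[
\eta=\max_\pm\;\frac{2\int dq^2\,\|R_\pm\|^2}{\int dq^2\,\bar I},\qquad
d_M^2=\frac{\int dq^2\,\rho_M|\delta_M|^2}{\int dq^2\,\rho_M}.
\]
Integrating (\ref{split}) over the bin gives $d_M^2\le0.164\,\eta$, which is (\ref{main}). We state the result for the bin average because the pointwise limits would need local duality in $q^2$, which fails next to the $\phi$ pole.

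\subsection{Robustness tests}

\begin{itemize}
\item {\bf Comparison with the known rate}: Summing $L(W,W^*)$ over the gluon and all three photon polarisations gives, with $\tau=u/(w-s)$,
\[
s\left[1-w+2\tau(1-w-w\tau)+4s\tau(1+\tau)\right]|F_1|^2+4s\tau\,{\rm Re}\,F_1F_2^*+(1-w)|F_2|^2 .
\]
Its average over $0\le u\le u_{\max}$ is
\[
\frac{1-w}{3w^2}\Big\{s\,[w(1+2w)+2s(2+w)]\,|F_1|^2+6sw\,{\rm Re}\,F_1F_2^*+3w^2|F_2|^2\Big\}.
\]
Multiplied by $8u_{\max}/9s$, this equals the function $\tau_{22}$ in Eq.~(23) of \cite{AAGW}. This checks both (\ref{W}) and the normalisation of (\ref{hard}).

\item {\bf Charm mass}: A lighter charm quark weakens the limit. For $m_c^2/m_b^2=1/12$, i.e.\ $m_c=1.39\GeV$, and $s=0.125$, the same evaluation gives ${\cal K}\simeq0.77$. The limit at that point moves from about $0.39$ to $0.48$.

\item {\bf Non-local soft gluons}: The local limit (\ref{softop}) is our least controlled approximation, since $m_b\Lambda/(4m_c^2-q^2)$ is not small \cite{KMPW,resolved}. Away from this limit, $\varphi$ is replaced by the kernels $F_1/(\qr)$ and $F/(2\qr)$. For the masses of Section~\ref{num} their modulus stays below $3\varphi$, the largest value being reached at the $c\bar c$ threshold. Multiplying the whole soft term by $9$ gives $\eta\simeq2.9$ and $d_M\lesssim0.7$. This is a stress test, not a bound on the non-local matrix element.

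\item {\bf Higher orders}: We have not computed the $\alpha_s^2$ terms or the power corrections to (\ref{hard}), which include Fermi motion near the cut. To allow $d_M=1$, the hard term would have to grow by a factor of about $8$, or the soft term by more than $20$, or both by about $6$.

\item {\bf Duality}: Duality is known to fail for a squared charm loop when narrow colour-singlet resonances are integrated over \cite{BBNS}. Here $q^2$ lies below them, and the $c\bar c$ pair that reaches threshold in (\ref{hard}) is a colour octet. Singlet pairs first enter at order $\alpha_s^2$, and their resonant part is vetoed. Duality nevertheless remains an assumption. The quantity $\|R\|^2$ is far too small a part of the physical $B\to X_s\ell^+\ell^-$ rate to be tested by measuring that rate.
\end{itemize}

\subsection{Consequences for New Physics in $C_9$}

The binned $B\to K\mu^+\mu^-$ rate is proportional to $\overline{|C+\delta_K|^2}+C_{10}^2$. The bar is the $\rho_K$-weighted average, and $C(q^2)$ collects all other contributions to the vector amplitude. Put $c^2=\overline{|C|^2}$. The Cauchy--Schwarz inequality gives $\overline{|C+\delta_K|^2}\ge c^2-2c\,d_K$. Together with $2c|C_{10}|\le c^2+C_{10}^2$, this yields
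\begin{equation}
\frac{{\rm BR}}{{\rm BR}|_{\delta_K=0}}\;\ge\;1-\frac{d_K}{|C_{10}|}\;\ge\;1-0.098\sqrt\eta\,. \label{rate}
\end{equation}
The same holds for the longitudinal $B\to K^*\mu^+\mu^-$ rate.

In units of $10^{-7}$, LHCb measures $1.186\pm0.068$ for $B^+\to K^+\mu^+\mu^-$ in this bin \cite{LHCbK}. An unconstrained $\delta_K$ can reproduce this value, since the $C_{10}$ term alone gives about $1.0$. The SM prediction is $1.91\pm0.16$ in \cite{HPQCD}, and $1.727\pm0.133$ for the isospin average in \cite{ACLM}. We take these as the $\delta_K=0$ values, ignoring the overlap between $\delta_K$ and the spectator terms they already contain.

For $\eta\le1$, Eq.~(\ref{rate}) allows these predictions to fall only to $1.72\pm0.15$ and $1.56\pm0.12$. Tensions of $3.3\sigma$ and $2.7\sigma$ thus survive in this single observable, even for the least favourable charm loop. These significances depend on the normalisation of $f_+$, on which lattice determinations differ \cite{LHCbKamp}. The limit (\ref{main}) scales only as $1/f_+$.

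In the universal scenario, a fit measures $C_9^{NP}+\delta$ with a constant $\delta$. Reading the result of \cite{LHCbKst} in this way gives
\begin{equation}
{\rm Re}\,C_9^{NP}\le-1.17+0.41\sqrt\eta\,,
\end{equation}
that is, $-0.76$ for $\eta=1$, up to the fit error of $0.19$.

The bound does not settle the anomaly. We have not bounded the transverse amplitudes, where the photon pole weakens the argument, so a helicity-dependent effect in $P_5'$ remains possible. Long-distance terms of the size found in \cite{BIT}, at most about $0.3$ for $2\lesssim q^2\lesssim6\GeV^2$, are also allowed.

In conclusion, the non-perturbative charm loop in each helicity-zero amplitude is bounded exactly by an inclusive rate. At leading order in the heavy-quark expansion, this limits it to about $0.4$ in units of $C_9$, with no model of the exclusive amplitude and no continuation in $q^2$. A universal hadronic imitation of $C_9^{NP}\simeq-1$ would require that expansion to fail by a factor of about six. The $\alpha_s^2$ correction to (\ref{hard}) and the non-local version of (\ref{soft}) are the calculations needed to put an uncertainty on $\eta$.

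\begin{thebibliography}{99}
\small
\bibitem{DMV} S.~Descotes-Genon, J.~Matias and J.~Virto, arXiv:1311.3876 and arXiv:1307.5683.
\bibitem{KMPW} A.~Khodjamirian, T.~Mannel, A.~A.~Pivovarov and Y.-M.~Wang, arXiv:1006.4945.
\bibitem{BSUV} I.~Bigi, M.~Shifman, N.~Uraltsev and A.~Vainshtein, hep-ph/9405410.
\bibitem{BR} C.~G.~Boyd and I.~Z.~Rothstein, hep-ph/9607418 and hep-ph/9711268.
\bibitem{GGLP} B.~Grinstein, Y.~Grossman, Z.~Ligeti and D.~Pirjol, hep-ph/0412019.
\bibitem{LHCbKst} LHCb Collaboration, arXiv:2608.12215.
\bibitem{BIT} M.~Bordone, G.~Isidori and A.~Tinari, arXiv:2607.09458.
\bibitem{Ciuchini} M.~Ciuchini, M.~Fedele, E.~Franco, A.~Paul, L.~Silvestrini and M.~Valli, arXiv:2212.10516.
\bibitem{ACS} W.~Altmannshofer, S.~G.~Christensen and P.~Stangl, arXiv:2603.27753.
\bibitem{GvDV} N.~Gubernari, D.~van Dyk and J.~Virto, arXiv:2011.09813; N.~Gubernari, M.~Reboud, D.~van Dyk and J.~Virto, arXiv:2206.03797.
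\bibitem{GG} A.~Gopal and N.~Gubernari, arXiv:2412.04388.
\bibitem{HKM} M.~Hoferichter, B.~Kubis and S.~Mutke, arXiv:2604.01284.
\bibitem{IPT} G.~Isidori, Z.~Polonsky and A.~Tinari, arXiv:2405.17551 and arXiv:2507.17824.
\bibitem{lattice} For the present status see S.~Hashimoto, arXiv:2609.02239.
\bibitem{ACLM} P.~Alvarez-Cartelle, B.~Capdevila, E.~Lunghi and J.~Matias, arXiv:2605.06567.
\bibitem{AAGW} H.~H.~Asatryan, H.~M.~Asatrian, C.~Greub and M.~Walker, hep-ph/0204341.
\bibitem{twoloop} H.~H.~Asatryan, H.~M.~Asatrian, C.~Greub and M.~Walker, hep-ph/0109140; H.~M.~Asatrian, C.~Greub and J.~Virto, arXiv:1912.09099.
\bibitem{cascade} T.~Huber, T.~Hurth, J.~Jenkins, E.~Lunghi, Q.~Qin and K.~K.~Vos, arXiv:1908.07507.
\bibitem{BSZ} A.~Bharucha, D.~M.~Straub and R.~Zwicky, arXiv:1503.05534.
\bibitem{Voloshin} M.~B.~Voloshin, hep-ph/9612483.
\bibitem{BIR} G.~Buchalla, G.~Isidori and S.-J.~Rey, hep-ph/9705253.
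\bibitem{HPQCD} W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies, arXiv:2207.12468 and arXiv:2207.13371 (with erratum).
\bibitem{MTU} I.~Bigi, N.~Uraltsev and R.~Zwicky, hep-ph/0511158; T.~Mannel, S.~Turczyk and N.~Uraltsev, arXiv:1009.4622.
\bibitem{resolved} M.~Benzke, T.~Hurth and S.~Turczyk, arXiv:1705.10366.
\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, arXiv:0902.4446.
\bibitem{LHCbK} LHCb Collaboration, arXiv:1403.8044.
\bibitem{LHCbKamp} LHCb Collaboration, arXiv:2603.12477.
\end{thebibliography}

\end{document}
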